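\documentclass[oneside,reqno,11pt,a4paper]{amsart}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,stmaryrd,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Pp}{\mathbb{P}^p}
\newcommand{\Th}{\mathcal{T}_h}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\jump}[1]{\llbracket #1\rrbracket}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Cheb}{\operatorname{Cheb}}

\title[Multilevel preconditioners for ill-posed problems]{Optimal Multilevel Preconditioners for Stabilised Finite Element Methods for Ill-Posed Problems}
\author{Claude}
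\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Stabilised primal--dual finite element methods approximate unique continuation and data assimilation problems with provable rates. The underlying problem is ill-posed and need not be elliptic, so classical multigrid theory does not apply to the resulting linear systems. We show that these systems can nevertheless be solved with optimal complexity. The auxiliary spaces of the preconditioner are broken polynomials on nested agglomerates of one unstructured mesh, transferred to that mesh by nodal averaging. Each level carries a penalty that grows with the coarsening ratio, and a Chebyshev recursion removes these penalties one level at a time. For elements of degree $p<d$ on a quasi-uniform mesh with $N$ nodes in dimension $d\ge2$, we obtain a deterministic solver that reaches relative accuracy $\varepsilon$ in $O(N\log(1/\varepsilon))$ operations, setup included. For $p=d$, in the absence of Nitsche boundary penalties on the primal variable, the bound holds with an extra factor $\log^3N$. The proof uses no ellipticity, conditional stability or geometric control condition. It covers the Laplace and Helmholtz equations, and space-time reconstruction for the wave equation in three space dimensions with elements of degree up to three.
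\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Unique continuation, the recovery of a solution of a partial differential equation from measurements in a subdomain or on part of the boundary, is a basic problem in data assimilation and inverse problems. The stabilised primal--dual finite element methods introduced by Burman \cite{Bu13} discretise it first and regularise it afterwards, through weakly consistent penalties such as gradient jumps. They come with error estimates for the Helmholtz \cite{BNO19}, convection--diffusion \cite{BNO20} and wave \cite{BFMO} equations, and their rates are optimal for the Laplace equation \cite{BNO25}.

The linear algebra is much less developed. With elements of degree $p$, solutions of the homogeneous equation that are small in the data region have an energy of order $h^{2p}$ only. Such functions occur at all length scales. In space-time methods, moreover, the operator is hyperbolic and all times are coupled, which rules out time stepping. For $N$ unknowns in dimension $d$, standard tools give $O(N^{3(d-1)/d})$ operations by nested dissection \cite{LRT}, and $O(N^{1+p/d}\log(1/\varepsilon))$ by a Krylov method preconditioned in $H^1$. Fast matrix multiplication lowers the first exponent without making the bound linear. To our knowledge, it has remained open whether these systems can be solved in linear or nearly linear time, even for $p=1$.

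A way forward is suggested by the preconditioners of Badia and Manyer \cite{BM} for the Poisson problem. They precondition a conforming discretisation with broken polynomials on agglomerates of size $H$, returned to the fine mesh by nodal averaging. They show that this transfer loses a factor $H/h$ in energy, and that a coarse penalty proportional to $H/h$ absorbs the loss. This construction suits ill-posed problems, because the gradient jump stabilisation controls precisely the distance of a finite element function from broken polynomials on larger cells, whatever the equation is.

Here we develop this observation into an optimal solver. On every level we add a penalty of the size used in \cite{BM}, with a large constant. It makes the finest remaining level almost orthogonal to the coarser ones, regardless of the differential operator. Passing from one level to the next changes the penalty by a factor $\Lambda^2$ that is known exactly, with $\Lambda$ slightly above $2^{p+1/2}$. Slightly more than $\Lambda$ Chebyshev steps compensate for this change, while the number of unknowns falls by $2^d$. For $p<d$ the total work is therefore $O(N\log(1/\varepsilon))$. This includes linear elements in every dimension $d\ge2$, and cubic elements for waves in $3+1$ dimensions. A smoother averaging reaches $p=d$, up to logarithms, when there is no Nitsche penalty on the primal variable. In the remaining cases we prove the superlinear bound $O(h^{-p-1}\log(1/\varepsilon))$.

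Earlier solvers for related problems rely on additional structure or leave the complexity open. For the wave equation, Burman and Preuss \cite{BP} propose two preconditioners based on time stepping and assess them numerically. Dahmen, Monsuur and Stevenson \cite{DMS} replace the dual norms in regularised least squares methods by preconditioners, in the spirit of \cite{BLP}. The resulting operator is cheap to apply, but its conditioning depends on the regularisation. The robust block preconditioners of \cite{MNN,BSZ} for limited observations assume a well-posed state equation. The polylogarithmic iteration counts of \cite{NM} need exponentially decaying singular values, which one does not have for waves. Multilevel methods for Tikhonov regularisation \cite{Ri,HV} use, as we do, that the regularisation dominates on fine scales. They need a coarse space that resolves the regularisation parameter. In our setting such a space is as large as the fine one.

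Besides \cite{BM}, the nearest precursor of our method is the algebraic multilevel iteration of Axelsson and Vassilevski \cite{AV}, from which we take the Chebyshev recursion. We apply it to a generating system in the sense of Griebel \cite{Gr}, within the auxiliary space framework of \cite{Xu}. Chains of increasingly shifted matrices appear in randomised linear algebra \cite{LMP}, and the loss in the coarse grid correction for non-elliptic operators was quantified by Fourier analysis in \cite{Ya}. The new element is a penalised hierarchy whose two-level constant can be brought arbitrarily close to $\Lambda^2$ independently of the equation, the mesh and the domain. It is this control of the constant that allows the recursion to close at linear cost.

Section~\ref{sec:model} describes the discrete problem. Section~\ref{sec:abstract} defines the preconditioner and bounds it under two assumptions. Section~\ref{sec:tools} gathers approximation results, and Section~\ref{sec:dual} treats the dual variable. The two assumptions are checked in Sections~\ref{sec:oswald} and~\ref{sec:smooth} for two choices of averaging. Section~\ref{sec:solver} counts operations and proves the complexity theorem, Section~\ref{sec:applications} applies it, and Section~\ref{sec:conclusions} lists what remains open.

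\section{Model problem and stabilised discretisation}\label{sec:model}

Fix a bounded, connected Lipschitz polytope $\Omega\subset\R^d$, $d\ge2$, of unit diameter. For an evolution equation, $\Omega$ is the space-time cylinder. Given a non-empty open set $\omega\subset\Omega$, the model problem is to find $u$ such that
\begin{equation}\label{eq:uc}
\cP u\doteq-\operatorname{div}(\bA\nabla u)+b\cdot\nabla u+\mu u=f\ \text{ in }\Omega,\qquad u=g\ \text{ in }\omega .
\end{equation}
The coefficients are bounded, and the symmetric matrix $\bA$ may have any signature. No boundary or initial data need be known.

Let $\Th$ be a conforming, shape-regular and quasi-uniform simplicial mesh of $\Omega$, with cells $t$ and maximal diameter $h\le1/2$. The primal space $V_h$ is the continuous Lagrange space of degree $p\ge1$, without boundary conditions, and $N\doteq\dim V_h\simeq h^{-d}$. The dual space $W_h$ is a continuous Lagrange space of any fixed degree, either with or without zero values on $\partial\Omega$. Functions in these spaces are identified with their nodal vectors, and $|\cdot|$ is the Euclidean norm.

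We write $\|\cdot\|_U$ for the norm of $L^2(U)$, dropping $U$ if $U=\Omega$, and $\|\cdot\|_1$, $|\cdot|_1$ for the $H^1$ norm and seminorm. With $f$ running over the interior faces and $\partial_n$ the normal derivative, let
\[
\|v\|_{1,h}^2\doteq\|v\|_1^2+h^{-1}\|v\|_{\partial\Omega}^2,\qquad
j(v,v)\doteq\sum_f j_f(v),\qquad j_f(v)\doteq\sum_{i=1}^ph^{2i-1}\|\jump{\partial_n^iv}\|_f^2 .
\]
For $p=1$, $j$ is the usual gradient jump stabilisation. For general $p$ it is known from ghost penalty methods \cite{Bu10}.

A stabilised primal--dual method seeks $(u_h,z_h)\in V_h\times W_h$ such that
\begin{equation}\label{eq:system}
k(u_h,v)+a(v,z_h)=\ell_1(v),\qquad a(u_h,w)-s(z_h,w)=\ell_2(w)\qquad\forall(v,w)\in V_h\times W_h .
\end{equation}
Here $a$ is a weak form of $\cP$, the symmetric form $k$ contains the data term and the primal stabilisation, and the symmetric form $s$ is the dual stabilisation. The simplest example is $k(u,v)=(u,v)_\omega+j(u,v)$ and $s(z,w)=(\nabla z,\nabla w)$, with $W_h\subset H^1_0(\Omega)$. The nodal matrices of $k$, $a$ and $s$ are $K$, $A$ and $S$, with $a(v,w)=w^TAv$. We need only the following properties, which are verified in Section~\ref{sec:applications}.

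\begin{assumption}[Discrete forms]\label{ass:forms}
For all $v\in V_h$ and $z\in W_h$:
\begin{enumerate}[label=(\roman*)]
\item \emph{Locality:} an entry of $K$, $A$ or $S$ vanishes unless its two nodes are at distance $O(h)$;
\item \emph{Boundedness:} $k(v,v)\lesssim\|v\|_{1,h}^2$, $\ |a(v,z)|\lesssim\|v\|_{1,h}\|z\|_{1,h}$, and $s(z,z)\simeq\|z\|_{1,h}^2$;
\item \emph{Stabilisation:} $k(v,v)\gtrsim j(v,v)+h^{2p}\|v\|^2$.
\end{enumerate}
\end{assumption}

No lower bound is imposed on $a$. Hidden constants depend only on $d$, the polynomial degrees, $\Omega$, the regularity of $\Th$ and the constants in Assumption~\ref{ass:forms}. The algorithm receives the mesh, the three matrices and bounds for these constants. We count arithmetic operations, comparisons and integer parts in exact arithmetic.

For a symmetric positive definite (SPD) matrix $M$, let $\|x\|_M^2\doteq x^TMx$. The relations $\preceq$ and $\simeq$ between symmetric matrices refer to their quadratic forms. Errors in \eqref{eq:system} are measured in the natural norm, given by
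\begin{equation}\label{eq:norm}
\mathcal N\doteq\diag(E_*,S),\qquad E_*\doteq K+A^TS^{-1}A,\qquad
\|v\|_{E_*}^2=k(v,v)+\sup_{0\ne w\in W_h}\frac{a(v,w)^2}{s(w,w)} .
\end{equation}

\section{Penalised multilevel preconditioners: abstract framework}\label{sec:abstract}

Consider Euclidean spaces $X_0,\dots,X_L$ and linear maps $\iota_l:X_{l+1}\to X_l$. The prolongations to $X_0$ are $I_0\doteq\mathrm{Id}$ and $I_l\doteq\iota_0\cdots\iota_{l-1}$. Let $E$ be an SPD matrix on $X_0$, and let $D_l$ be an SPD matrix on $X_l$.

\begin{assumption}[Growth of the prolongations]\label{ass:growth}
There are $c_I>0$ and $\Lambda>1$ such that
$\|I_lx\|_E\le c_I\Lambda^l\|x\|_{D_l}$ for all $l$ and all $x\in X_l$.
\end{assumption}

\begin{assumption}[Stable decomposition]\label{ass:decomp}
Every $v\in X_0$ can be written as $v=\sum_{l=0}^LI_lx_l$ with
$\sum_l\|x_l\|_{D_l}^2\le c_0^2\|v\|_E^2$.
\end{assumption}

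Because of the factor $\Lambda^l$, these assumptions do not make the additive preconditioner $\sum_lI_lD_l^{-1}I_l^T$ uniform. We use penalised problems instead. On $\mathbf X_l\doteq X_l\times\dots\times X_L$, define $F_l\bx\doteq\sum_{i\ge l}I_ix_i$ and $\mathbf D_l\doteq\diag(D_l,\dots,D_L)$. Given $\delta\in(0,1)$, set
\begin{equation}\label{eq:G}
\tau_l\doteq\frac{c_I\Lambda^{l-1}}{\delta},\qquad
G_l\doteq F_l^TEF_l+\tau_l^2\mathbf D_l,\qquad
\widehat G_l\doteq\diag(\tau_{l+1}^2D_l,\,G_{l+1}).
\end{equation}
Here and below, blocks on $\mathbf X_{L+1}\doteq\{0\}$ are omitted.

\begin{lemma}[Two-level bound]\label{lem:twolevel}
Under Assumption~\ref{ass:growth}, for $0\le l\le L$,
\[
(1-\delta)^2\Lambda^{-2}\,\widehat G_l\preceq G_l\preceq(1+\delta)^2\,\widehat G_l .
\]
\end{lemma}
\begin{proof}
For $\bx\in\mathbf X_l$, let $n(\bx)^2\doteq\|F_l\bx\|_E^2+\tau_{l+1}^2\|\bx\|_{\mathbf D_l}^2$. Replacing $F_l\bx$ by $F_l\bx-I_lx_l$ in this expression gives $\|\bx\|_{\widehat G_l}^2$. The triangle inequality and Assumption~\ref{ass:growth} therefore give
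\[
\bigl|n(\bx)-\|\bx\|_{\widehat G_l}\bigr|\le\|I_lx_l\|_E\le\delta\tau_{l+1}\|x_l\|_{D_l}\le\delta\|\bx\|_{\widehat G_l}.
\]
Since $\tau_{l+1}=\Lambda\tau_l$, we also have $\Lambda^{-1}n(\bx)\le\|\bx\|_{G_l}\le n(\bx)$. The two estimates prove the claim.
\end{proof}

The next result is the classical tool of \cite{AV}. We prove it because its exact constant matters.

\begin{lemma}[Chebyshev acceleration]\label{lem:cheb}
Let $G$ and $\widehat B$ be SPD with $\alpha G^{-1}\preceq\widehat B\preceq G^{-1}$, where $0<\alpha<1$. With $T_m$ the Chebyshev polynomial of degree $m\ge1$, define
\[
\xi(\lambda)\doteq\frac{1+\alpha-2\lambda}{1-\alpha},\qquad
\chi(\lambda)\doteq\frac{T_m(\xi(0))-T_m(\xi(\lambda))}{T_m(\xi(0))+1},\qquad
\Cheb_m(\widehat B,G,\alpha)\doteq\chi(\widehat BG)G^{-1}.
\]
This matrix is symmetric, can be applied using $m$ products with $\widehat B$ and $m-1$ with $G$, and satisfies
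\[
\Bigl(1+\frac1{\alpha m^2}\Bigr)^{-1}G^{-1}\preceq\Cheb_m(\widehat B,G,\alpha)\preceq G^{-1}.
\]
\end{lemma}
\begin{proof}
As $\chi(0)=0$, the matrix is a linear combination of the symmetric matrices $(\widehat BG)^i\widehat B$, $0\le i<m$, and Horner's rule gives the count. Write $\sqrt\alpha=\tanh\vartheta$. Then $\xi(0)=\cosh2\vartheta$ and $T_m(\xi(0))=\cosh2m\vartheta$. On $[\alpha,1]$ we have $|T_m\circ\xi|\le1$, so $\chi$ maps this interval into $[\tanh^2(m\vartheta),1]$. Finally, $\coth^2(m\vartheta)=1+\sinh^{-2}(m\vartheta)\le1+(m^2\alpha)^{-1}$, because $\sinh(m\vartheta)\ge m\vartheta\ge m\sqrt\alpha$.
\end{proof}

Fix an integer $m\ge1$, the cycle index, and put
\[
r\doteq\frac{\Lambda(1+\delta)}{m(1-\delta)},\qquad\kappa_{L+1}\doteq1,\qquad\kappa_l\doteq1+r^2\kappa_{l+1},\qquad\alpha_l\doteq\frac1{m^2r^2\kappa_{l+1}}\in(0,1).
\]
The preconditioner $B$ is defined by the following recursion, for $l=L,\dots,0$:
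\begin{equation}\label{eq:B}
\widehat B_l\doteq(1+\delta)^{-2}\diag(\tau_{l+1}^{-2}D_l^{-1},B_{l+1}),\qquad
B_l\doteq\Cheb_m(\widehat B_l,G_l,\alpha_l),\qquad B\doteq F_0B_0F_0^T .
\end{equation}

\begin{lemma}\label{lem:abstract}
Under Assumptions~\ref{ass:growth} and~\ref{ass:decomp},
\[
\kappa^{-1}E^{-1}\preceq B\preceq E^{-1},\qquad\kappa\doteq\Bigl(1+\frac{c_0^2c_I^2}{\delta^2}\Bigr)\sum_{i=0}^{L+1}r^{2i}.
\]
\end{lemma}
\begin{proof}
We show $\kappa_l^{-1}G_l^{-1}\preceq B_l\preceq G_l^{-1}$ by downward induction. There is nothing to prove for $l=L+1$. If the bound holds on level $l+1$, then
\[
\kappa_{l+1}^{-1}\widehat G_l^{-1}\preceq(1+\delta)^2\widehat B_l\preceq\widehat G_l^{-1}.
\]
Inverting the inequalities of Lemma~\ref{lem:twolevel} gives $\alpha_lG_l^{-1}\preceq\widehat B_l\preceq G_l^{-1}$. Lemma~\ref{lem:cheb} then gives the bound on level $l$, since $1+(\alpha_lm^2)^{-1}=\kappa_l$. Note that $\kappa_0=\sum_{i=0}^{L+1}r^{2i}$.

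The map $F_0$ is onto, so $M\doteq(F_0G_0^{-1}F_0^T)^{-1}$ exists, and
\[
\|v\|_M^2=\min_{F_0\bx=v}\|\bx\|_{G_0}^2=\|v\|_E^2+\tau_0^2\min_{F_0\bx=v}\|\bx\|_{\mathbf D_0}^2 .
\]
By Assumption~\ref{ass:decomp}, $E\preceq M\preceq(1+\tau_0^2c_0^2)E$. We conclude from $\kappa_0^{-1}M^{-1}\preceq B\preceq M^{-1}$ and $\tau_0\le c_I/\delta$.
\end{proof}

The constants $c_0$ and $c_I$ enter this bound only once. They do not appear in the factor $r$, which is the quantity that accumulates over the levels.

\section{Analysis tools}\label{sec:tools}

Write $\Omega(x,\varrho)$ for the intersection of $\Omega$ with the ball of centre $x$ and radius $\varrho$. From now on,
\[
H_l\doteq2^lh,\qquad L\doteq\lceil\log_2(1/h)\rceil,\qquad\text{so that }1\le H_L<2 .
\]
For $l\ge1$ and $y\in H_l\mathbb Z^d$, let $\varphi_{l,y}$ be the multilinear hat function of that grid at $y$. Let $\mathcal S_l$ be the closed span of these functions in $L^2(\R^d)$, and $\Pi_l$ the orthogonal projection onto it. Besides scaling and inverse inequalities for polynomials, we use the following classical facts.

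\begin{itemize}
\item \emph{Interior balls.} If $x\in\overline\Omega$ and $\varrho\lesssim1$, then $\Omega(x,\varrho)$ contains a ball of radius $\gtrsim\varrho$.
\item \emph{Poincar\'e inequality on patches.} There is $C_\Omega\ge1$ such that, for all $x\in\R^d$, $\varrho>0$ and $v\in H^1(\Omega)$,
\begin{equation}\label{eq:poincare}
\min_{c\in\R}\|v-c\|_{\Omega(x,\varrho)}\lesssim\varrho\,\|\nabla v\|_{\Omega(x,C_\Omega\varrho)} .
\end{equation}
For small $\varrho$ this follows by flattening the boundary with a bi-Lipschitz chart. For $\varrho\gtrsim1$ it is the Poincar\'e inequality on $\Omega$.
\item \emph{Hardy inequality} \cite{Gri}. For $z\in H_0^1(\Omega)$, $\ \|z/\dist(\cdot,\partial\Omega)\|\lesssim|z|_1$.
\item \emph{Multilevel norms on $\R^d$} \cite{DK,Os}. For $\sigma_l\in\mathcal S_l$ and $z\in H^1(\R^d)$, with all norms taken over $\R^d$,
\begin{equation}\label{eq:bpx}
\Bigl|\sum_{l=1}^L\sigma_l\Bigr|_1^2\lesssim\sum_{l=1}^LH_l^{-2}\|\sigma_l\|^2,\qquad
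\sum_{l=1}^LH_l^{-2}\|z-\Pi_lz\|^2\lesssim|z|_1^2 .
\end{equation}
\end{itemize}

Let $\Pp(\Th)$ be the broken polynomials of degree $p$, and $\nabla_h$ the cellwise gradient. The Oswald operator $\mathcal W:\Pp(\Th)\to V_h$ takes, at every node, the mean of the values from the adjacent cells. Boundary nodes are averaged like all others. The next lemma is a local form of the inequality of \cite{Br}, with the averaging argument of \cite{KP,BM}.

\begin{lemma}[Broken Poincar\'e inequality]\label{lem:broken}
Let $C_P\doteq C_\Omega+2$. For $w\in\Pp(\Th)$, $x\in\R^d$ and $\varrho\ge h$,
\[
\min_{c\in\R}\|w-c\|_{\Omega(x,\varrho)}^2\lesssim\varrho^2\Bigl(\|\nabla_hw\|_{\Omega(x,C_P\varrho)}^2+h^{-1}\sum_{f\cap\Omega(x,C_P\varrho)\ne\emptyset}\|\jump w\|_f^2\Bigr).
\]
\end{lemma}
\begin{proof}
Since $\Omega$ is Lipschitz, any two cells containing a node are joined by a chain of $O(1)$ cells, consecutive ones sharing an interior face through that node. The nodal values of $w-\mathcal Ww$ are thus bounded by the jumps at the same node. By scaling, on each cell $t$,
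\[
h^{-2}\|w-\mathcal Ww\|_t^2+\|\nabla(w-\mathcal Ww)\|_t^2\lesssim h^{-1}\sum_{\overline f\cap\overline t\ne\emptyset}\|\jump w\|_f^2 .
\]
Apply \eqref{eq:poincare} to $\mathcal Ww$, and use the triangle inequality and $h\le\varrho$.
\end{proof}

\begin{lemma}[Jumps control polynomial approximation]\label{lem:approx}
For $v\in V_h$, $x\in\R^d$ and $\varrho\ge h$, there is a polynomial $\pi\in\Pp$ with
\[
\|v-\pi\|_{\Omega(x,\varrho)}\lesssim\varrho^{p+1}\eta,\qquad
\eta^2\doteq h^{-2p}\sum_{f\cap\Omega(x,C_P^{p+1}\varrho)\ne\emptyset}j_f(v).
\]
\end{lemma}
\begin{proof}
Split a derivative $\partial^\alpha$, $|\alpha|\le p$, into normal and tangential parts. The inverse inequality on $f$ and $\jump v=0$ give
\begin{equation}\label{eq:jumps}
h^{-1}\|\jump{\partial^\alpha v}\|_f^2\lesssim h^{-2|\alpha|}j_f(v)\le\varrho^{2(p-|\alpha|)}h^{-2p}j_f(v).
\end{equation}
We construct $\pi_i\in\Pp$, for $i=p+1,\dots,0$, such that
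\[
\|\nabla_h^i(v-\pi_i)\|_{\Omega(x,C_P^i\varrho)}\lesssim\varrho^{p+1-i}\eta .
\]
Since $\nabla_h^{p+1}v=0$, we can start with $\pi_{p+1}=0$. Given $\pi_i$ with $i\ge1$, apply Lemma~\ref{lem:broken} with radius $C_P^{i-1}\varrho$ to $w=\partial^\alpha(v-\pi_i)$, for each $|\alpha|=i-1$. The jumps of $w$ are those of $\partial^\alpha v$. By \eqref{eq:jumps}, there is a constant $c_\alpha$ with $\|w-c_\alpha\|_{\Omega(x,C_P^{i-1}\varrho)}\lesssim\varrho^{p+2-i}\eta$. The polynomial $\pi_{i-1}(y)\doteq\pi_i(y)+\sum_{|\alpha|=i-1}c_\alpha y^\alpha/\alpha!$ then has the required property. Take $\pi=\pi_0$.
\end{proof}

\section{Additive preconditioner for the dual variable}\label{sec:dual}

The matrix $E_*$ in \eqref{eq:norm} is dense. We replace $S^{-1}$ in it by an additive multilevel operator, whose structure will let us form coarse operators cheaply. The operator is the one of \cite{BPX} on grids that do not resolve the boundary. Its optimality is due to \cite{KY,Xu}, and we include a proof for our setting.

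Let $Y_0$ be the space of nodal vectors of $W_h$. For $l\ge1$, let $\mathcal S_l^0$ be the span of the hat functions $\varphi_{l,y}$ supported in $\overline\Omega$, and $Y_l$ the space of their coefficient vectors. These spaces are nested, and $\mathcal S_L^0=\{0\}$. Let $\zeta_l:Y_{l+1}\to Y_l$ be the inclusion for $l\ge1$, and let $\zeta_0$ be given by nodal interpolation $\mathcal I_h$ into $W_h$. With $Z_0\doteq\mathrm{Id}$ and $Z_l\doteq\zeta_0\cdots\zeta_{l-1}$, define
\[
R\doteq\sum_{l=0}^LH_l^{2-d}Z_lZ_l^T,\qquad E\doteq K+A^TRA .
\]

\begin{lemma}\label{lem:dual}
We have $R\simeq S^{-1}$. Consequently $E\simeq E_*$, and for all $v\in V_h$,
\begin{equation}\label{eq:sandwich}
j(v,v)+h^{2p}\|v\|^2\lesssim\|v\|_E^2\lesssim\|v\|_{1,h}^2 .
\end{equation}
\end{lemma}
\begin{proof}
The quantity $z^TR^{-1}z$ is the minimum of $\sum_lH_l^{d-2}|y_l|^2$ over the decompositions $z=\sum_lZ_ly_l$. By scaling, it is equivalent to the minimum of
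\[
h^{-2}\|z_0\|^2+\sum_{l\ge1}H_l^{-2}\|\sigma_l\|^2\quad\text{over}\quad z=z_0+\mathcal I_h\sum_{l\ge1}\sigma_l,\quad z_0\in W_h,\ \sigma_l\in\mathcal S_l^0 .
\]
We must compare this minimum with $\|z\|_{1,h}^2$. For $\sigma\in\mathcal S_1^0$, we have
\begin{equation}\label{eq:interp}
|\mathcal I_h\sigma|_1+h^{-1}\|\sigma-\mathcal I_h\sigma\|\lesssim|\sigma|_1 .
\end{equation}
Indeed, on a cell $t$ both terms are $\lesssim h^{d/2}\|\nabla\sigma\|_{L^\infty(t)}$, which is bounded by the $L^2$ norm of $\nabla\sigma$ on the $O(1)$ grid cubes meeting $t$. Since $\mathcal I_h\sigma\in H_0^1(\Omega)$, the inverse inequality for $z_0$, \eqref{eq:interp} and the first bound in \eqref{eq:bpx} show that $\|z\|_{1,h}^2$ is bounded by a multiple of the minimum.

Conversely, let $z^\circ$ be $z$ with its boundary nodal values set to zero, extended by zero to $\R^d$. By scaling, $h^{-1}\|z-z^\circ\|+|z^\circ|_1\lesssim\|z\|_{1,h}$. Obtain $\psi_l\in\mathcal S_l^0$ from $\Pi_lz^\circ$ by deleting the hat functions not supported in $\overline\Omega$. Their supports lie in
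\[
U_l\doteq\{x:\dist(x,\R^d\setminus\Omega)\le2\sqrt d\,H_l\}.
\]
Hence $\|\Pi_lz^\circ-\psi_l\|_{\R^d}\lesssim\|\Pi_lz^\circ\|_{U_l}$, and so $\|z^\circ-\psi_l\|\lesssim\|z^\circ-\Pi_lz^\circ\|_{\R^d}+\|z^\circ\|_{U_l}$. For $x\in\Omega$, the sum of $H_l^{-2}$ over the levels with $x\in U_l$ is $\lesssim\dist(x,\partial\Omega)^{-2}$. The second bound in \eqref{eq:bpx} and the Hardy inequality therefore give
\[
\sum_{l=1}^LH_l^{-2}\|z^\circ-\psi_l\|^2\lesssim|z^\circ|_1^2 .
\]
Take $\sigma_l=\psi_l-\psi_{l+1}$ for $1\le l<L$, and $\sigma_L=\psi_L=0$. Then $\sum_l\sigma_l=\psi_1$ and $\sum_lH_l^{-2}\|\sigma_l\|^2\lesssim|z^\circ|_1^2$, whence $|\psi_1|_1\lesssim|z^\circ|_1$ by \eqref{eq:bpx}. By \eqref{eq:interp}, the remainder
\[
z_0=(z-z^\circ)+(z^\circ-\psi_1)+(\psi_1-\mathcal I_h\psi_1)
\]
satisfies $\|z_0\|\lesssim h\|z\|_{1,h}$. This proves $R\simeq S^{-1}$. The bounds \eqref{eq:sandwich} follow from \eqref{eq:norm} and Assumption~\ref{ass:forms}(ii)--(iii).
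\end{proof}

\section{Auxiliary space preconditioner with Oswald averaging}\label{sec:oswald}

We apply Section~\ref{sec:abstract} to the matrix $E$, with the coarse spaces and the prolongation of \cite{BM}.

\subsection{Coarse spaces}

For $l\ge1$, consider the cubes $Q=y+[0,H_l)^d$ with $y\in H_l\mathbb Z^d$. The agglomerate $T_Q$ is the union of the cells whose barycentre lies in $Q$. The agglomerates are nested. They may be thin or disconnected, which is harmless because polynomials will be measured on the cubes.

To each cube we attach a weight $\beta_Q$, a function on the nodes $\nu$ of $V_h$. In this section, $\beta_Q(\nu)$ is the fraction of the cells containing $\nu$ that belong to $T_Q$. Let $\cQ_l$ be the set of cubes of level $l$ whose weight is not identically zero. The weights have the following properties, where $\gamma_{QQ'}=1$ if $Q\subset Q'$ and $\gamma_{QQ'}=0$ otherwise.
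\begin{enumerate}[label=(W\arabic*)]
\item $\beta_Q\ge0$ and $\sum_{Q\in\cQ_l}\beta_Q=1$. If $Q\in\cQ_l$ and $\beta_Q(\nu)\ne0$, then $\dist(\nu,Q)\lesssim H_l$.
\item $\beta_{Q'}=\sum_{Q\in\cQ_l}\gamma_{QQ'}\beta_Q$ for $Q'\in\cQ_{l+1}$. The coefficients are non-negative, satisfy $\sum_{Q'\in\cQ_{l+1}}\gamma_{QQ'}=1$, and vanish unless $\dist(Q,Q')\lesssim H_l$.
\end{enumerate}
In particular, $\#\cQ_l\lesssim H_l^{-d}\simeq2^{-dl}N$. We define
\[
X_0\doteq V_h,\quad\|x\|_{(0)}^2\doteq h^d\sum_\nu x(\nu)^2,\qquad
X_l\doteq\prod_{Q\in\cQ_l}\Pp,\quad\|x\|_{(l)}^2\doteq\sum_{Q\in\cQ_l}\|x_Q\|_Q^2\quad(l\ge1).
\]
For $l\ge1$, we use an $L^2(Q)$-orthonormal basis on each cube.

\subsection{Prolongation operators}

Set
\[
(\iota_0x)(\nu)\doteq\sum_{Q\in\cQ_1}\beta_Q(\nu)x_Q(\nu),\qquad
(\iota_lx)_Q\doteq\sum_{Q'\in\cQ_{l+1}}\gamma_{QQ'}x_{Q'}\quad(l\ge1).
\]
By (W2), on every level $l\ge1$,
\begin{equation}\label{eq:I}
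(I_lx)(\nu)=\sum_{Q\in\cQ_l}\beta_Q(\nu)x_Q(\nu).
\end{equation}
With the present weights, $I_lx$ is the Oswald average of the broken polynomial that equals $x_Q$ on $T_Q$.

\begin{lemma}[Multilevel decomposition]\label{lem:decomp}
For any weights satisfying (W1)--(W2), every $v\in V_h$ can be written as $v=\sum_{l=0}^LI_lx_l$ with
\[
\|x_l\|_{(l)}^2\lesssim2^{(2p+2)l}h^2\|v\|_E^2,\qquad0\le l\le L .
\]
\end{lemma}
\begin{proof}
For $Q\in\cQ_l$ with centre $y_Q$, let $\Omega_Q\doteq\Omega(y_Q,C_1H_l)$. By (W1), (W2) and the interior ball property, we can fix $C_1\simeq1$ so large that three properties hold. The patch $\Omega_Q$ contains every cell with a node at which $\beta_Q\ne0$. It contains a ball of radius $\gtrsim H_l$. It is contained in $\Omega_{Q'}$ whenever $\gamma_{QQ'}\ne0$. The second property gives $\|\pi\|_Q\lesssim\|\pi\|_{\Omega_Q}$ for all $\pi\in\Pp$.

Let $\pi_Q$ be the polynomial of Lemma~\ref{lem:approx} on $\Omega_Q$, and let $\pi^l\doteq(\pi_Q)_{Q\in\cQ_l}\in X_l$. The enlarged patches of one level have bounded overlap. Hence, by \eqref{eq:sandwich},
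\begin{equation}\label{eq:local}
\sum_{Q\in\cQ_l}\|v-\pi_Q\|_{\Omega_Q}^2\lesssim H_l^{2p+2}h^{-2p}j(v,v)\lesssim2^{(2p+2)l}h^2\|v\|_E^2 .
\end{equation}
Define
\[
x_0\doteq v-\iota_0\pi^1,\qquad x_l\doteq\pi^l-\iota_l\pi^{l+1}\quad(0<l<L),\qquad x_L\doteq\pi^L .
\]
The sum $\sum_lI_lx_l$ telescopes to $v$.

On level $0$, we have $x_0(\nu)=\sum_{Q\in\cQ_1}\beta_Q(\nu)(v-\pi_Q)(\nu)$. For a cell $t$ containing $\nu$, scaling gives $h^d(v-\pi_Q)(\nu)^2\lesssim\|v-\pi_Q\|_t^2$. The bound follows from Jensen's inequality and \eqref{eq:local} on level $1$.

For $0<l<L$, we have $(x_l)_Q=\sum_{Q'}\gamma_{QQ'}(\pi_Q-\pi_{Q'})$, and for each non-zero term
\[
\|\pi_Q-\pi_{Q'}\|_Q\lesssim\|\pi_Q-\pi_{Q'}\|_{\Omega_Q}\le\|v-\pi_Q\|_{\Omega_Q}+\|v-\pi_{Q'}\|_{\Omega_{Q'}} .
\]
Each $Q'$ is paired with $O(1)$ cubes $Q$, so \eqref{eq:local} applies again.

On level $L$, there are $O(1)$ cubes, and $\|\pi_Q\|_Q\lesssim\|v\|+\|v-\pi_Q\|_{\Omega_Q}$. It remains to use \eqref{eq:local} and $\|v\|^2\lesssim h^{-2p}\|v\|_E^2\simeq2^{(2p+2)L}h^2\|v\|_E^2$.
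\end{proof}

The following bound shows the loss of a factor $H_l/h$ found in \cite{BM}, here without any condition on the shape of the agglomerates.

\begin{lemma}[Stability of Oswald averaging]\label{lem:oswald}
For $0\le l\le L$ and $x\in X_l$,
\[
\|I_lx\|_{1,h}^2\lesssim\frac{H_l}h\,H_l^{-2}\|x\|_{(l)}^2 .
\]
\end{lemma}
\begin{proof}
For $l=0$ this is an inverse inequality. Let $l\ge1$ and $H=H_l$. The contributions of different cubes to \eqref{eq:I} have supports of bounded overlap, so we may assume that $x$ has a single non-zero component $x_Q$. Put $M\doteq H^{-d/2}\|x_Q\|_Q$. Within distance $O(H)$ of $Q$, we have $|x_Q|+H|\nabla x_Q|\lesssim M$. Therefore $|I_lx|\lesssim M$.

If a cell and all the cells touching it belong to $T_Q$, then $I_lx=x_Q$ on that cell, and the gradient is $\lesssim M/H$. Any other cell in the support touches cells both inside and outside $T_Q$, counting itself, so it lies within distance $O(h)$ of $\partial Q$. These cells have total volume $O(hH^{d-1})$, and on them the gradient is $\lesssim M/h$. The support meets $\partial\Omega$ in a set of measure $O(H^{d-1})$. Altogether,
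\[
\|I_lx\|_{1,h}^2\lesssim M^2\bigl(H^d+H^{d-2}+h^{-1}H^{d-1}\bigr)\lesssim(Hh)^{-1}\|x_Q\|_Q^2 .\qedhere
\]
\end{proof}

\subsection{Main result}

Choose
\begin{equation}\label{eq:params}
m\doteq2^{p+1}-1,\qquad2^{p+1/2}<\Lambda<m,\qquad\|x\|_{D_l}^2\doteq(2\Lambda^2)^{-l}h^{-2}\|x\|_{(l)}^2 ,
\end{equation}
with $\Lambda$ depending only on $p$. Such a $\Lambda$ exists because $2^p(2-\sqrt2)>1$ for $p\ge1$. Then fix $\delta>0$, also depending only on $p$, so small that $r<1$.

\begin{theorem}\label{th:oswald}
Under Assumption~\ref{ass:forms}, the preconditioner \eqref{eq:B} with Oswald weights and the parameters \eqref{eq:params} satisfies $B\simeq E^{-1}$.
\end{theorem}
\begin{proof}
By \eqref{eq:sandwich} and Lemma~\ref{lem:oswald},
\[
\|I_lx\|_E^2\lesssim2^{-l}h^{-2}\|x\|_{(l)}^2=\Lambda^{2l}\|x\|_{D_l}^2 .
\]
Thus Assumption~\ref{ass:growth} holds with $c_I\simeq1$. The decomposition of Lemma~\ref{lem:decomp} satisfies
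\[
\sum_l\|x_l\|_{D_l}^2\lesssim\|v\|_E^2\sum_{l\ge0}\bigl(2^{2p+1}/\Lambda^2\bigr)^l\lesssim\|v\|_E^2 .
\]
Thus Assumption~\ref{ass:decomp} holds with $c_0\simeq1$. As $r<1$, Lemma~\ref{lem:abstract} gives $\kappa\lesssim1$.
\end{proof}

\begin{remark}
On its own level, the penalty in \eqref{eq:G} is $\tau_l^2\|x\|_{D_l}^2\simeq(H_l/h)H_l^{-2}\|x\|_{(l)}^2$. This is the size of an interior penalty with parameter $H_l/h$, the improved scaling of \cite{BM}. For linear elements the cycle index is $m=3$.
\end{remark}

\section{Auxiliary space preconditioner with smooth averaging}\label{sec:smooth}

Spreading the averaging over the width of an agglomerate, as in partition of unity methods \cite{MB}, removes the factor $H_l/h$ in the interior. To profit from this we exclude penalties of size $h^{-1}$ on the boundary values of the primal variable.

\begin{assumption}[No primal boundary penalty]\label{ass:nobdry}
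Assumption~\ref{ass:forms}(ii) holds with $\|v\|_{1,h}$ replaced by $\|v\|_1$.
\end{assumption}

\subsection{Prolongation operators}

For cubes $Q=y+[0,H_l)^d$ and $Q'=y'+[0,H_{l+1})^d$, take
\[
\beta_Q(\nu)\doteq\varphi_{l,y}(\nu),\qquad\gamma_{QQ'}\doteq\varphi_{l+1,y'}(y).
\]
Property (W1) is clear. Property (W2) follows from $\varphi_{l+1,y'}=\sum_y\varphi_{l+1,y'}(y)\varphi_{l,y}$. This identity also shows that $Q\in\cQ_l$ and $\gamma_{QQ'}>0$ imply $Q'\in\cQ_{l+1}$. The spaces $X_l$ and the maps $\iota_l$ are defined from these weights as in Section~\ref{sec:oswald}.

\begin{lemma}[Stability of smooth averaging]\label{lem:smooth}
For $0\le l\le L$ and $x\in X_l$, $\ \|I_lx\|_1^2\lesssim H_l^{-2}\|x\|_{(l)}^2$.
\end{lemma}
\begin{proof}
As in Lemma~\ref{lem:oswald}, it suffices to treat $l\ge1$ and a single component $x_Q$. Put $M\doteq H_l^{-d/2}\|x_Q\|_Q$. The function $I_lx$ is the nodal interpolant of $\varphi_{l,y}x_Q$, which is bounded by $O(M)$ and has Lipschitz constant $O(M/H_l)$. Interpolation preserves both bounds up to constants, and the support has volume $O(H_l^d)$.
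\end{proof}

\subsection{Main result}

\begin{theorem}\label{th:smooth}
Let Assumptions~\ref{ass:forms} and~\ref{ass:nobdry} hold. Take smooth weights, $m=\Lambda=2^p$, $\delta=1/(L+2)$ and $\|x\|_{D_l}^2=(4\Lambda^2)^{-l}h^{-2}\|x\|_{(l)}^2$. Then the preconditioner \eqref{eq:B} satisfies $\kappa^{-1}E^{-1}\preceq B\preceq E^{-1}$ with $\kappa\lesssim L^4$.
\end{theorem}
\begin{proof}
The upper bound in \eqref{eq:sandwich} now holds with $\|v\|_1$, so Lemma~\ref{lem:smooth} gives Assumption~\ref{ass:growth} with $c_I\simeq1$. Lemma~\ref{lem:decomp} gives $\|x_l\|_{D_l}^2\lesssim\|v\|_E^2$ on every level, so $c_0^2\lesssim L$. Finally, $r=1+2/(L+1)$, whence $r^{2(L+1)}\le e^4$ and $\sum_{i=0}^{L+1}r^{2i}\le e^4(L+2)$. Insert these bounds into Lemma~\ref{lem:abstract}.
\end{proof}

\section{Coarse operators and the complete solver}\label{sec:solver}

\subsection{Cost of one cycle}

The coarse operators $E_l\doteq I_l^TEI_l$ are dense, but they have a sparse multilevel representation.

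\begin{lemma}\label{lem:cost}
For either choice of weights, the preconditioner $B$ can be set up in $O(N)$ operations and applied in $O\bigl(N\sum_{l=0}^L(2^{-d}m)^l\bigr)$ operations. The matrices $E$ and $R$ can be applied in $O(N)$ operations.
\end{lemma}
\begin{proof}
Put $N_l\doteq2^{-dl}N$. The spaces $X_l$ and $Y_l$ have dimension $O(N_l)$, and $\iota_l$ and $\zeta_l$ have $O(1)$ non-zero entries per row and column. They are built in $O(N)$ total operations by sorting nodes and barycentres into grid cubes. Starting from $K_0\doteq K$, $A_0\doteq A$ and $R_L\doteq H_L^{2-d}\mathrm{Id}$, define
\[
A_{l+1}\doteq\zeta_l^TA_l\iota_l,\qquad
K_{l+1}\doteq\iota_l^T\bigl(K_l+H_l^{2-d}A_l^TA_l\bigr)\iota_l,\qquad
R_l\doteq H_l^{2-d}\mathrm{Id}+\zeta_lR_{l+1}\zeta_l^T .
\]
Then $R_0=R$, and induction on $l$, using $E_{l+1}=\iota_l^TE_l\iota_l$, gives
\[
E_l=K_l+A_l^TR_lA_l .
\]
Unrolling the recursions, we find
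\[
A_l=Z_l^TAI_l,\qquad K_l=I_l^T\Bigl(K+\sum_{i<l}H_i^{2-d}A^TZ_iZ_i^TA\Bigr)I_l .
\]
Every column of $I_i$ or $Z_i$ is supported within distance $O(H_i)$ of its cube, grid point or node. By Assumption~\ref{ass:forms}(i), $A_l$ and $K_l$ thus couple only unknowns at distance $O(H_l)$, with a constant independent of $l$. They have $O(1)$ non-zero entries per row and column, and the recursions compute all of them in $O(\sum_lN_l)=O(N)$ operations. We apply $R_l$ through its recursion, at cost $O(N_l)$. A product with $E_l$ therefore costs $O(N_l)$.

Next, $F_l=I_l\widetilde F_l$, where $\widetilde F_l\bx\doteq x_l+\iota_l(x_{l+1}+\iota_{l+1}(x_{l+2}+\cdots))$. Both $\widetilde F_l$ and its transpose cost $O(N_l)$, and each $D_i$ is a multiple of the identity. Hence $G_l=\widetilde F_l^TE_l\widetilde F_l+\tau_l^2\mathbf D_l$ costs $O(N_l)$. By Lemma~\ref{lem:cheb}, the cost $w_l$ of applying $B_l$ obeys $w_l\le mw_{l+1}+O(N_l)$, which gives the result.
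\end{proof}

\subsection{The primal--dual algorithm}

\begin{theorem}[Complexity]\label{th:main}
Let Assumption~\ref{ass:forms} hold, and let $\varepsilon\in(0,1/2]$. For any right-hand side of \eqref{eq:system}, a deterministic algorithm computes $(\widetilde u,\widetilde z)$ with
\[
\|(u_h-\widetilde u,\,z_h-\widetilde z)\|_{\mathcal N}\le\varepsilon\,\|(u_h,z_h)\|_{\mathcal N}
\]
in the following number of operations, setup included:
\begin{enumerate}[label=(\alph*)]
\item $O(N\log(1/\varepsilon))$, if $p<d$;
\item $O(N\log^3N\,\log(1/\varepsilon))$, if $p=d$ and Assumption~\ref{ass:nobdry} holds;
\item $O(N^{(p+1)/d}\log(1/\varepsilon))$, if $p\ge d$.
\end{enumerate}
\end{theorem}
\begin{proof}
We first produce an SPD operator $B'\simeq E_*^{-1}$, recalling that $E\simeq E_*$ by Lemma~\ref{lem:dual}. In cases (a) and (c), let $B'$ be the preconditioner of Theorem~\ref{th:oswald}. If $p<d$, then $m\le2^d-1$, and $B'$ costs $O(N)$ by Lemma~\ref{lem:cost}. If $p\ge d$, then $m>2^d$, and the cost is $O(m^L)=O(h^{-p-1})$.

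In case (b), take $B$ and $\kappa$ from Theorem~\ref{th:smooth}. Since $m=2^d$, the operator $B$ costs $O(NL)$. Set $B'\doteq\Cheb_{m'}(B,E,\kappa^{-1})$ with $m'=\lceil\sqrt\kappa\,\rceil\lesssim L^2$. Lemma~\ref{lem:cheb} gives $\frac12E^{-1}\preceq B'\preceq E^{-1}$, at cost $O(NL^3)$.

The remaining step is a standard block-diagonal preconditioning argument, see \cite{Zu}. The matrix of \eqref{eq:system} factorises as
\[
\mathcal A\doteq\begin{pmatrix}K&A^T\\A&-S\end{pmatrix}=U^T\diag(E_*,-S)\,U,\qquad U(v,z)\doteq(v,\,z-S^{-1}Av).
\]
Since $\|S^{-1}Av\|_S\le\|v\|_{E_*}$, both $U$ and $U^{-1}$ have $\mathcal N$-norm at most $2$. Therefore, for every $y$,
\[
\tfrac14\|y\|_{\mathcal N}\le\|\mathcal Ay\|_{\mathcal N^{-1}}\le4\|y\|_{\mathcal N}.
\]
Because $\diag(B',R)\simeq\mathcal N^{-1}$, the eigenvalues of $\diag(B',R)\mathcal A$ lie in $[-c_2,-c_1]\cup[c_1,c_2]$, with $c_1\simeq c_2\simeq1$. After $2n$ steps of preconditioned MINRES, the residual in the norm of the preconditioner has decreased by the factor $2\bigl((c_2-c_1)/(c_2+c_1)\bigr)^n$ \cite{ESW}. That residual norm is equivalent to the $\mathcal N$-norm of the error. Starting from zero, $O(\log(1/\varepsilon))$ steps suffice. Each step needs one product with each of $\mathcal A$, $B'$ and $R$, and $O(N)$ further operations.
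\end{proof}

\begin{remark}[Discretisation accuracy]
We have $\|v\|\lesssim h^{-p}\|v\|_{E_*}$. The tolerance $\varepsilon=h^{2p+1}$ thus gives $\|u_h-\widetilde u\|\lesssim h^{p+1}\|(u_h,z_h)\|_{\mathcal N}$. For $p<d$, the algebraic error reaches the order of the $L^2$ interpolation error after $O(N\log N)$ operations.
\end{remark}

\section{Applications}\label{sec:applications}

We now check Assumption~\ref{ass:forms} for concrete methods. In this section, constants also depend on $\omega$, on bounds for the coefficients of $\cP$, and on the constant in \eqref{eq:nonchar} where it is used. Two lemmas deal with condition (iii). The first shows that no Tikhonov term has to be added.

\begin{lemma}\label{lem:data}
For all $v\in V_h$, $\ h^{2p}\|v\|^2\lesssim j(v,v)+\|v\|_\omega^2$.
\end{lemma}
\begin{proof}
Lemma~\ref{lem:approx}, with $x\in\Omega$ and $\varrho=2$, gives $\pi\in\Pp$ with $\|v-\pi\|\lesssim h^{-p}j(v,v)^{1/2}$. By equivalence of norms on $\Pp$, we have $\|\pi\|\lesssim\|\pi\|_\omega\le\|v\|_\omega+\|v-\pi\|$.
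\end{proof}

High-order methods usually penalise only the first jump and the cell residual, through
\[
j_\cP(v,v)\doteq\sum_fh\|\jump{\bA\nabla v\cdot n}\|_f^2+\sum_th^2\|\cP v\|_t^2 .
\]
The second lemma shows that this controls all the jumps.

\begin{lemma}\label{lem:residual}
Suppose that $\cP$ has constant coefficients and that the unit normal $n$ of every interior face satisfies
\begin{equation}\label{eq:nonchar}
|n\cdot\bA n|\gtrsim1 .
\end{equation}
Then $j(v,v)\lesssim j_\cP(v,v)$ for all $v\in V_h$.
\end{lemma}
\begin{proof}
Let $f$ be shared by $t_1$ and $t_2$. Let $w$ be the difference of the polynomials $v|_{t_1}$ and $v|_{t_2}$, and put $\eta_i\doteq h^{i-1/2}\|\partial_n^iw\|_f$. As $w=0$ on $f$, we have $\eta_0=0$ and $\bA\nabla w\cdot n=(n\cdot\bA n)\partial_nw$ on $f$. Hence $\eta_1\lesssim h^{1/2}\|\jump{\bA\nabla v\cdot n}\|_f$.

Write $\cP=-(n\cdot\bA n)\partial_n^2+\cP_1\partial_n+\cP_2$, where $\cP_1$ and $\cP_2$ are tangential operators of orders at most one and two. Apply $\partial_n^i$ to $\cP w$ and solve for $\partial_n^{i+2}w$. Inverse inequalities on $f$, $t_1$ and $t_2$ give
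\[
\eta_{i+2}\lesssim\eta_{i+1}+\eta_i+h^{i+3/2}\|\partial_n^i\cP w\|_f
\lesssim\eta_{i+1}+\eta_i+h\|\cP v\|_{t_1}+h\|\cP v\|_{t_2}.
\]
Induction on $i$ bounds $j_f(v)=\sum_{i=1}^p\eta_i^2$, and summation over the faces gives the claim.
\end{proof}

\subsection{Unique continuation from interior data}

For problem \eqref{eq:uc}, take $W_h\subset H_0^1(\Omega)$ and
\begin{equation}\label{eq:forms}
\begin{gathered}
a(u,w)=(\bA\nabla u,\nabla w)+(b\cdot\nabla u+\mu u,w),\qquad s(z,w)=(\nabla z,\nabla w),\\
k(u,v)=(u,v)_\omega+j_*(u,v)+\theta h^{2p}(u,v),\qquad0\le\theta\lesssim1 .
\end{gathered}
\end{equation}
The stabilisation $j_*$ is one of the following: $j$, for any bounded coefficients; $j+j_\cP$, if $\bA$ is Lipschitz; or $j_\cP$, in the setting of Lemma~\ref{lem:residual}.

\begin{corollary}\label{cor:uc}
The system \eqref{eq:system} with the forms \eqref{eq:forms} can be solved to accuracy $\varepsilon$ in $O(N\log(1/\varepsilon))$ operations if $p<d$, and in $O(N\log^3N\log(1/\varepsilon))$ operations if $p=d$.
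\end{corollary}
\begin{proof}
The forms are local. Inverse inequalities give $j_*(v,v)\lesssim\|v\|_1^2$, so Assumptions~\ref{ass:forms}(ii) and~\ref{ass:nobdry} hold. Assumption~\ref{ass:forms}(iii) follows from Lemmas~\ref{lem:data} and~\ref{lem:residual}. Apply Theorem~\ref{th:main}.
\end{proof}

Condition \eqref{eq:nonchar} holds on every mesh if $\bA$ is definite. Up to fixed weights, the choice $j_*=j_\cP$ gives the linear method of \cite{BNO19} for the Helmholtz equation at a fixed wavenumber, and the method of \cite{BNO25} for the Laplace equation. The latter is covered up to quadratic elements in two dimensions and cubic elements in three.

\subsection{Data assimilation for the wave equation}

Let $\Omega=(0,T)\times\Omega_x$ with $\Omega_x\subset\R^{d-1}$. Take $\bA=\diag(-1,1,\dots,1)$, $b=0$ and $\mu=0$. The solution vanishes on $\Sigma\doteq(0,T)\times\partial\Omega_x$ and is measured in $\omega$, while its initial data are unknown. Following the space-time Nitsche formulation of \cite{BFMO}, take $W_h$ without boundary conditions and
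\begin{equation}\label{eq:wave}
\begin{aligned}
a(u,w)&=(\bA\nabla u,\nabla w)-(\bA\nabla u\cdot n,w)_{\partial\Omega}-(u,\bA\nabla w\cdot n)_\Sigma,\\
s(z,w)&=(\nabla z,\nabla w)+h^{-1}(z,w)_{\partial\Omega},\\
k(u,v)&=(u,v)_\omega+j_*(u,v)+h^{-1}(u,v)_\Sigma .
\end{aligned}
\end{equation}
We may take $j_*=j_\cP$ if no interior face is nearly light-like, in the sense of \eqref{eq:nonchar}. On a general mesh we take $j_*=j+j_\cP$. The added term has the same order of consistency as $j_\cP$.

\begin{corollary}\label{cor:wave}
If $p$ does not exceed the number of space dimensions, the system \eqref{eq:system} with the forms \eqref{eq:wave} can be solved to accuracy $\varepsilon$ in $O(N\log(1/\varepsilon))$ operations. This holds for every non-empty open set $\omega$ and every $T>0$.
\end{corollary}
\begin{proof}
Rescale space and time by a common factor so that $\Omega$ has unit diameter. The inverse inequality $h^{1/2}\|\nabla v\|_{\partial\Omega}\lesssim|v|_1$, valid on $V_h$ and on $W_h$, bounds the boundary terms of $a$. The Friedrichs inequality gives $s(z,z)\simeq\|z\|_{1,h}^2$. The rest of Assumption~\ref{ass:forms} is checked as in Corollary~\ref{cor:uc}. Since $p\le d-1$, Theorem~\ref{th:main}(a) applies.
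\end{proof}

Each iteration thus has the same order of cost as one explicit forward simulation at the same resolution. The geometric control condition governs how well $u_h$ approximates the true wave, but the bound on the cost of computing $u_h$ does not require it.

\section{Conclusions}\label{sec:conclusions}

The linear systems of stabilised primal--dual finite element methods can be solved in $O(N\log(1/\varepsilon))$ operations whenever the polynomial degree is smaller than the dimension. The only lower bound used on the primal side is the one provided by the stabilisation and the data term, which is why elliptic and hyperbolic problems are covered by the same proof. Broken polynomials on agglomerates turn that lower bound into a multilevel decomposition. Level-dependent penalties then fix the two-level constant, so that a Chebyshev cycle converges uniformly at linear cost.

Several questions remain. For $p>d$, and for $p=d$ with a primal boundary penalty, our bound is superlinear, and for large $p$ it is weaker than nested dissection. The analysis requires quasi-uniform meshes and exact arithmetic, and its constants depend on the size of the coefficients, including the wavenumber. We have not optimised these constants or tested the method numerically.

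\end{document}
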